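\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Monochromatic path covers with many colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gy\'arf\'as conjectured in 1989 that the vertices of every $r$-edge-coloured complete graph can be covered by $r$ monochromatic paths, which are allowed to intersect. We show that this is not even asymptotically true. For large $r$, there are colourings which need more than $1.7r$ paths and in which any $r$ paths miss a tenth of the vertices. We also show that $2r+1$ monochromatic cycles suffice when the number of vertices is large in terms of $r$. For large complete graphs with many colours, this determines the path cover number up to a factor of $1.18$.
\end{abstract}

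\maketitle

\section{Introduction}

A classical theorem of Gerencs\'er and Gy\'arf\'as~\cite{GG67} states that, however the edges of the complete graph $K_n$ are coloured with two colours, its vertex set splits into two monochromatic paths. Rado~\cite{R78} showed that $r$ paths suffice for $r$ colours in the countably infinite complete graph, and Gy\'arf\'as~\cite{Gy89} conjectured that the same is true of $K_n$. His conjecture comes in two forms (see~\cite[Conjecture~1]{Gy16}). The stronger asks for a partition into $r$ monochromatic paths. The weaker asks only for $r$ monochromatic paths which together contain every vertex, with no restriction on how they intersect.

The partition problem has received most of the attention. Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP91} found a partition into $O(r^2 \log r)$ monochromatic cycles, where, as throughout this paper, vertices and edges count as cycles. For large $n$, Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS06} reduced this to $O(r \log r)$. Pokrovskiy~\cite{P14} proved the stronger form of the conjecture for $r = 3$, while disproving its analogue for cycles. Recently, Li and Wang~\cite{LW26} showed that a partition may need $(1-o(1)) r \log\log r$ paths, and Liu and Wu~\cite{LWu26} showed that the stronger form already fails for $r = 4$.

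These counterexamples depend on the paths being disjoint. For covers, the best bounds we know of in the literature are the lower bound $r$ from~\cite{EGP91} and the upper bounds inherited from partitions, and the survey~\cite{Gy16} raises the problem of finding a bound linear in $r$. Our main result says that the weaker form of the conjecture fails by a constant factor. We write $\omega = 0.7034\dots$ for the solution of $\omega = e^{-\omega/2}$. Here and below, $o(1)$ denotes a function of $r$ which tends to zero as $r \to \infty$.

\begin{theorem} \label{thm:lower}
For all $n$ sufficiently large in terms of $r$, there is an $r$-colouring of the edges of $K_n$ in which at least $(1 + \omega - o(1)) r$ monochromatic paths are needed to cover the vertex set.
\end{theorem}

The conjecture cannot be repaired by excusing a few vertices. Li and Wang~\cite{LW26} showed that $r$ disjoint paths may be forced to miss a proportion $\eta_r > 0$ of the vertices. Our colourings give a proportion independent of $r$, even when the paths intersect.

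\begin{theorem} \label{thm:fraction}
For all sufficiently large $r$ and all $n$ sufficiently large in terms of $r$, there is an $r$-colouring of the edges of $K_n$ in which any $r$ monochromatic paths miss at least $n/10$ vertices.
\end{theorem}

Finally, the constant $1 + \omega$ in Theorem~\ref{thm:lower} cannot be raised above $2$. This holds even for {\it $r$-local colourings}, those in which each vertex meets at most $r$ colours.

\begin{theorem} \label{thm:upper}
For all $n$ sufficiently large in terms of $r$, the vertex set of any $r$-locally coloured $K_n$ can be covered by $2r+1$ monochromatic cycles.
\end{theorem}

Theorems~\ref{thm:lower} and~\ref{thm:fraction} are proved in Section~\ref{sec:lower}, where we place the vertex labels of Li and Wang on a Paley tournament and add a small set of vertices which is expensive to cover. Theorem~\ref{thm:upper} is proved in Section~\ref{sec:upper}. We close with a few remarks, mainly about the gap between the two constants.

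\section{Colourings without small covers} \label{sec:lower}

We will first divide the edges of a complete graph into $(L+1)m$ pieces, where $L$ is much smaller than $m$, and then show that little more than $m$ colours are enough to keep the pieces apart. The description of the pieces by injective labels is due to Li and Wang~\cite{LW26}, who order the vertices linearly and separate the pieces by properly colouring a sparse set of edges. We need a version which applies to any orientation and in which the number of colours does not depend on $n$.

Write $[m] = \{1, \dots, m\}$ and let $\Phi$ be the set of injections from $\{0, 1, \dots, L\}$ to $[m]$. Consider a complete graph in which every edge is oriented from its {\it tail} to its {\it head}, the vertex set is partitioned into classes $V_0, V_1, \dots, V_L$ and each vertex $v$ carries a {\it label} $\phi_v \in \Phi$. For $0 \leq i \leq L$ and $a \in [m]$, the {\it piece} $F_{i,a}$ consists of the edges whose tail lies in $V_i$ and whose head $v$ satisfies $\phi_v(i) = a$. Every edge belongs to exactly one piece.

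\begin{lemma} \label{lem:separate}
If $m < 2^q$, then the edges can be coloured with at most $m + 2q(L+1)^2$ colours so that any two edges of the same colour with a common vertex belong to the same piece.
\end{lemma}

\begin{proof}
We will give a colouring and, for each colour $c$, a function $f_c$ on the vertex set which takes the value $(i,a)$ at both ends of every edge of $F_{i,a}$ with colour $c$. This implies the lemma.

Consider an edge of $F_{i,a}$ with tail $u$ and head $v$. If there is no $j \neq i$ with $\phi_u(j) = a$, we give it colour $a$. For a vertex $x$, set $f_a(x) = (j,a)$ if $\phi_x(j) = a$ for some (necessarily unique) $j$. If there is no such $j$, set $f_a(x) = (t,a)$, where $x \in V_t$. Then $f_a(u) = f_a(v) = (i,a)$.

Otherwise, $\phi_u(j) = a$ for some $j \neq i$, and so $\phi_u(i) \neq a$. Choose $b \in [q]$ such that $a$ and $\phi_u(i)$ differ in their $b$th binary digit and let $\beta$ be the $b$th digit of $a$. We give the edge the colour $c = (i,j,b,\beta)$. For this colour, set
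\[
f_c(x) = \begin{cases} (i, \phi_x(i)) & \text{if the $b$th digit of $\phi_x(i)$ is $\beta$,} \\ (i, \phi_x(j)) & \text{otherwise.} \end{cases}
\]
The first case applies to $v$ and the second to $u$, so again $f_c(u) = f_c(v) = (i,a)$.
\end{proof}

We now describe the construction. Given a large integer $r$, let $L$ be the largest prime with $L \equiv 3 \pmod 4$ and $L \leq r^{1/3}$, and let
\[m = r - 2 \lceil \log_2 r \rceil (L+1)^2.\]
Then $L \to \infty$ as $r \to \infty$ and $m - L = (1 - o(1)) r$. In the Paley tournament on $[L]$, we have $i \to j$ when $j - i$ is a non-zero square modulo $L$. We use the standard facts that every vertex of this tournament has in-degree and out-degree $h = (L-1)/2$ and that any two vertices have exactly $(h-1)/2$ common out-neighbours.

Each of $V_1, \dots, V_L$ has $N$ vertices, where $N$ is a multiple of $|\Phi|$, and every label is used equally often within each of these classes. The class $V_0$ contains $K^{\phi(0)}$ vertices with label $\phi$ for each $\phi \in \Phi$, where $K = 5|\Phi|$. We take $N$ as large as possible subject to having at most $n$ vertices in total. To reach exactly $n$, we add fewer than $L|\Phi|$ further vertices to $V_0$, giving them any labels with $\phi(0) = m$. Since $|V_0|$ is bounded in terms of $r$, we may assume that $n$ is large enough for
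\begin{equation} \label{eq:small}
|V_0| + 1 \leq N/m.
\end{equation}
Let $T_a = \{v \in V_0 : \phi_v(0) = a\}$, so that $|T_a| = |\Phi| K^a/m$ for $a < m$. We orient
\begin{itemize}
\item the edges between $V_i$ and $V_j$ towards $V_j$, whenever $i, j \in [L]$ and $i \to j$;
\item the edges between $V_i$ and $V_0$ towards $V_0$, for all $i \in [L]$;
\item the edges between $T_a$ and $T_b$ towards $T_b$, whenever $b < a$.
\end{itemize}
The remaining edges are oriented arbitrarily. We then colour $K_n$ using Lemma~\ref{lem:separate}, which requires at most $r$ colours.

For the rest of the section, we fix a collection $\mathcal{P}$ of monochromatic paths in this colouring. A path with one vertex can be extended to an edge, so we assume that every path has an edge. By Lemma~\ref{lem:separate}, each path then lies in a single piece $F_{i,a}$, and we say that it has {\it type} $i$ and {\it value} $a$. Let $k_i$ be the number of paths of type $i$, let $A_i$ be the set of their values and let
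\[x_i = \frac{k_i}{m-L}.\]
Note that if every edge of a path meets a set $S$, then the path has at most $|S| + 1$ vertices outside $S$.

The rapidly growing sets $T_a$ imitate the colouring from~\cite{EGP91} which needs $r$ paths. Their purpose is to force any cover to spend almost $r$ paths on a single type.

\begin{lemma} \label{lem:forced}
If $\mathcal{P}$ covers $V_0$ and $|\mathcal{P}| \leq 2m$, then $x_i \geq 1$ for some $i \in \{0, 1, \dots, L\}$.
\end{lemma}

\begin{proof}
Suppose not. Then each $A_i$ omits at least $L+1$ elements of $[m]$, so we may greedily choose $\phi \in \Phi$ with $\phi(i) \notin A_i$ for all $i$. Let $a = \phi(0)$ and let $Y \subseteq T_a$ be the set of vertices of $V_0$ with label $\phi$, so that $|Y| \geq K^a$.

If a path of type $i \geq 1$ contains $v \in V_0$, then $v$ is the head of one of its edges and so $\phi_v(i) \in A_i$. These paths therefore miss $Y$. A path of type $0$ has some value $b \neq a$. Its edges have their heads in $T_b$ and their tails in $T_b \cup \dots \cup T_m$. It therefore misses $Y$ if $b > a$, while if $b < a$ it contains at most $|T_b| + 1 \leq 2|\Phi| K^{a-1}/m$ vertices of $Y$. In total, $\mathcal{P}$ covers at most $4|\Phi| K^{a-1} < |Y|$ vertices of $Y$, a contradiction.
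\end{proof}

We turn to the large classes. A vertex of $V_j$ may be covered by a path of type $j$, but such paths are short. It may also be covered by a path of type $\ell$ with $\ell \to j$, but the sets reached by different types overlap like random sets.

\begin{lemma} \label{lem:oneclass}
For $j \in [L]$, the proportion $z_j$ of the vertices of $V_j$ missed by $\mathcal{P}$ satisfies
\[z_j \geq \prod_{\ell \to j} \max\{0, 1 - x_\ell\} - (h+3) x_j.\]
\end{lemma}

\begin{proof}
If $v \in V_j$ lies on a path of type $\ell \neq j$, then $v$ is the head of an edge with tail in $V_\ell$. Hence $\ell \in [L]$, $\ell \to j$ and $\phi_v(\ell) \in A_\ell$. Choose $v \in V_j$ uniformly at random and reveal the values $\phi_v(\ell)$ with $\ell \to j$ one at a time. Given the earlier values, $\phi_v(\ell)$ is uniform on a set of size at least $m - L$, so it lies in $A_\ell$ with probability at most $x_\ell$. The product in the statement is therefore a lower bound for the proportion of $V_j$ missed by the paths of types other than $j$.

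Now consider a path of type $j$ and value $a$. Let $S$ be the set of vertices $v$ with $\phi_v(j) = a$ which lie in $V_0$, in $V_j$ or in one of the $h$ classes $V_\ell$ with $j \to \ell$. Every edge of the path has its head in $S$. Using~\eqref{eq:small}, the number of vertices of the path in $V_j$ is at most
\[|S \cap V_j| + |S| + 1 \leq \frac{N}{m} + \frac{(h+1)N}{m} + |V_0| + 1 \leq \frac{(h+3)N}{m}.\]
Since $k_j/m \leq x_j$, the result follows.
\end{proof}

We now average this estimate over a set $J$ of classes. For $J \subseteq [L]$, let $J^*$ be the set of those $\ell \in [L]$ which either lie in $J$ or have an out-neighbour in $J$. All implied constants in the rest of this section are absolute.

\begin{lemma} \label{lem:average}
Let $J$ be either $[L]$ or the in-neighbourhood of a vertex of the Paley tournament. If $\sum_{\ell \in J^*} x_\ell \leq y \leq 2$, then
\[\frac{1}{|J|} \sum_{j \in J} z_j \geq e^{-y/2} - \frac{L}{2|J|} \, y - O(L^{-1/2}).\]
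\end{lemma}

\begin{proof}
Every $\ell \in [L]$ has at most $(|J|+1)/2$ out-neighbours in $J$. This is clear if $J = [L]$. If $J$ is the in-neighbourhood of $i$, then $|J| = h$, the vertex $i$ has no out-neighbours in $J$ and any other vertex has at most $h - (h-1)/2$.

Let $\delta = L^{-1/2}$. Call $\ell \in J^*$ {\it heavy} if $x_\ell > \delta$ and {\it light} otherwise, and note that at most $2/\delta$ indices are heavy. Let $s$ and $w$ be the sums of $x_\ell$ over the light and the heavy indices, respectively, so that $s + w \leq y$. For $j \in J$, let $s_j$ and $w_j$ be the same sums restricted to those $\ell$ with $\ell \to j$. By the first paragraph,
\begin{equation} \label{eq:means}
\frac{1}{|J|} \sum_{j \in J} s_j \leq \frac{s}{2} + O(1/L) \quad \text{and} \quad \frac{1}{|J|} \sum_{j \in J} w_j \leq \frac{w}{2} + O(1/L).
\end{equation}

Changing one factor in a product of numbers from $[0,1]$ changes the product by at most the same amount. We apply this to the product in Lemma~\ref{lem:oneclass}, replacing each light factor by $e^{-x_\ell}$ and each heavy factor by $1$. Since $0 \leq e^{-x} - (1-x) \leq \delta x$ for $0 \leq x \leq \delta$, we obtain
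\[z_j \geq e^{-s_j} - w_j - 2\delta - (h+3) x_j.\]
We use this bound when $j$ is light. When $j$ is heavy, we use only that $z_j \geq 0 \geq e^{-s_j} - w_j - 1$. Averaging over $J$ gives
\[\frac{1}{|J|} \sum_{j \in J} z_j \geq \frac{1}{|J|} \sum_{j \in J} \left(e^{-s_j} - w_j\right) - \frac{h+3}{|J|} \, s - 2\delta - \frac{2}{\delta |J|}.\]
By~\eqref{eq:means} and the convexity of the exponential function, the right-hand side is at least
\[e^{-s/2} - \frac{w}{2} - \frac{L}{2|J|} \, s - O(L^{-1/2}).\]
As $1/2 \leq L/(2|J|)$ and $s + w \leq y$, this proves the lemma.
\end{proof}

The two lower bounds correspond to the two choices of $J$.

\vspace{3mm}
\noindent
{\it Proof of Theorem~\ref{thm:lower}.}
Suppose that $\mathcal{P}$ covers every vertex and write $|\mathcal{P}| = (1+y)(m-L)$. Since $m - L = (1-o(1))r$, it is enough to show that $y \geq \omega - o(1)$. In particular, we may assume that $y \leq 1$.

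By Lemma~\ref{lem:forced}, there is a type $i$ with $x_i \geq 1$. If $i \geq 1$, let $J$ be the in-neighbourhood of $i$. If $i = 0$, let $J$ be the in-neighbourhood of any vertex of the tournament. In both cases $i \notin J^*$, so $\sum_{\ell \in J^*} x_\ell \leq y$. Moreover, $L/(2|J|) = 1 + O(1/L)$ and every $z_j$ is zero. Lemma~\ref{lem:average} therefore gives
\[y - e^{-y/2} \geq - O(L^{-1/2}).\]
The function $t - e^{-t/2}$ vanishes at $t = \omega$ and has derivative greater than $1$. Hence $y \geq \omega - O(L^{-1/2})$, as required. \qed

\vspace{3mm}
\noindent
{\it Proof of Theorem~\ref{thm:fraction}.}
Suppose that $|\mathcal{P}| \leq r$ and apply Lemma~\ref{lem:average} with $J = [L]$ and $y = r/(m-L) = 1 + o(1)$. The proportion of $V_1 \cup \dots \cup V_L$ missed by $\mathcal{P}$ is at least $e^{-1/2} - 1/2 - o(1)$. By~\eqref{eq:small}, these classes contain $(1-o(1))n$ vertices. Since $e^{-1/2} - 1/2 > 0.106$, the theorem follows. \qed

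\section{Covers by $2r+1$ cycles} \label{sec:upper}

The idea behind Theorem~\ref{thm:upper} is that a vertex of degree $d$ in some colour uses up about $1/d$ of a cycle in that colour. Our first lemma makes this precise, except that it produces several paths instead of one cycle. The proof uses the rotations of P\'osa~\cite{Po76}.

\begin{lemma} \label{lem:rotation}
Let $\epsilon, D > 0$ and let $X$ be a set of vertices in an $n$-vertex graph, each of degree at least $D$, such that $\sum_{x \in X} 1/d(x) \leq 1 - \epsilon$. Then $X$ can be covered by at most $n/(\epsilon D)$ disjoint paths, all of whose ends lie in $X$.
\end{lemma}

\begin{proof}
Consider the families of disjoint paths which cover $X$ and have all their ends in $X$, where the vertex of a one-vertex path counts as both of its ends. The one-vertex paths on $X$ form such a family. Choose one which, in order of priority,
\begin{enumerate}[(a)]
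\item has as few paths as possible,
\item has as few vertices as possible,
\item maximises the sum of the degrees of the ends.
\end{enumerate}
Let $W$ be its vertex set and let $u$ be an end of one of its paths. Direct all of the paths, making $u$ the last vertex of its own path.

Let $w \in W$ be a neighbour of $u$. By (a), $w$ is not the last vertex of another path, so it has a successor $w^+$. We claim that $w^+ \in X$ and $d(w^+) \leq d(u)$. This is trivial if $w^+ = u$. Otherwise, delete the edge $ww^+$ and add the edge $uw$. Whether or not $u$ and $w$ were on the same path, we obtain the same number of disjoint paths, again with vertex set $W$. The only change to the list of ends is that one occurrence of $u$ is replaced by $w^+$. If $w^+ \notin X$, we may remove vertices from this end of its path until we reach a vertex of $X$, contradicting (b). Thus $w^+ \in X$, and (c) gives $d(w^+) \leq d(u)$.

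The map $w \mapsto w^+$ is injective, so the number of neighbours of $u$ in $W$ is at most
\[|\{x \in X : d(x) \leq d(u)\}| \leq \sum_{x \in X} \frac{d(u)}{d(x)} \leq (1-\epsilon) d(u).\]
Every end therefore has at least $\epsilon D$ neighbours outside $W$. By (a), ends of different paths have no common neighbour outside $W$, and the bound follows.
\end{proof}

To join these paths together, we use a few very well connected vertices. A {\it hub} for a set $A$ is a vertex outside $A$ which is adjacent to every vertex of $A$.

\begin{lemma} \label{lem:onecycle}
Let $0 < \epsilon, \delta, \gamma < 1/2$, let $s = \lceil 3/\delta \rceil$ and let $n$ be sufficiently large. Suppose that $A$ and $X$ are disjoint vertex sets in an $n$-vertex graph $G$, that $|A| \geq \gamma n$ and that $A$ has at least $s$ hubs. If every vertex of $X$ has at least $\delta |A|$ neighbours in $A$ and $\sum_{x \in X} 1/d(x) \leq 1 - 2\epsilon$, then some cycle of $G$ contains $X$.
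\end{lemma}

\begin{proof}
Let $H$ be a set of $s$ hubs and let $R$ be a random subset of $A$ of size $\lceil \sqrt{n} \rceil$. By Hoeffding's inequality, a given vertex of $X$ has fewer than $\delta |R|/2$ neighbours in $R$ with probability at most $e^{-\delta^2 |R|/2}$. We may therefore fix $R$ so that this happens for no vertex of $X$.

Every $x \in X \setminus H$ has $d(x) \geq \delta \gamma n$, so its degree in $G' = G - R - H$ is at least $(1-\epsilon) d(x) \geq \delta \gamma n/2$. Since $(1-2\epsilon)/(1-\epsilon) \leq 1 - \epsilon$, Lemma~\ref{lem:rotation} covers $X \setminus H$ by at most $M = 2/(\epsilon \delta \gamma)$ disjoint paths in $G'$ with ends in $X$.

As long as ends of two different paths have a common unused neighbour in $R$, we join the two paths through that neighbour. This uses at most $M$ vertices of $R$, so afterwards each end still has at least $\delta |R|/2 - M \geq \delta |R|/3$ unused neighbours in $R$. These sets of neighbours are disjoint for ends of different paths, so at most $3/\delta \leq s$ paths remain.

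Arrange the remaining paths and the $s$ vertices of $H$ in a cyclic order in which no two paths are consecutive. There are at most $2s$ gaps to be closed, each between a hub and either another hub or the end of a path. The two vertices at each gap have at least $\delta |R|/3 \geq 2s$ common unused neighbours in $R$. Closing the gaps with distinct vertices of $R$ gives a cycle containing $X \cup H$.
\end{proof}

We need one set $A$ which has hubs in all of the relevant colours. We find it by passing repeatedly to monochromatic neighbourhoods, a technique used for local colourings by Conlon and Stein~\cite[Lemma~2.2]{CS16} (see also~\cite{HK96}). Write $N_c(u)$ for the neighbourhood of $u$ in colour $c$ and $d_c(u)$ for its size. A {\it $c$-hub} is a hub in the graph formed by the edges of colour $c$.

\begin{lemma} \label{lem:hubs}
Let $0 < \delta < 1$, let $s$ be a positive integer and let $B$ be a non-empty vertex set in an $r$-locally coloured complete graph. Then there is a set $A \subseteq B$ with $|A| \geq \delta^{rs} |B|$ such that, for every colour $c$, either $A$ has at least $s$ $c$-hubs or every vertex $u$ with $|N_c(u) \cap A| \geq \delta |A|$ is a $c$-hub for $A$.
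\end{lemma}

\begin{proof}
Start with $A = B$. If the conclusion fails for a colour $c$ and a vertex $u$, replace $A$ by $N_c(u) \cap A$. This retains at least a $\delta$-fraction of $A$, preserves all hubs and makes $u$ a new $c$-hub. It therefore increases $\sum_c \min\{s, h_c\}$, where $h_c$ is the number of $c$-hubs. Every colour with a hub appears at every vertex of $A$, so this sum is at most $rs$. The process thus stops within $rs$ steps.
\end{proof}

The set $A$ itself will be covered using the following consequence of the Erd\H{o}s--Gallai theorem, which is~\cite[Corollary~2.5]{CS16}.

\begin{lemma} \label{lem:longcycle}
Every $r$-locally coloured complete graph on at least $2 \ell r$ vertices contains a monochromatic cycle of length at least $\ell$.
\end{lemma}

\vspace{1mm}
\noindent
{\it Proof of Theorem~\ref{thm:upper}.}
Set $\epsilon = 1/(8r+8)$, $\delta = \epsilon/r$, $s = \lceil 3/\delta \rceil$ and $\gamma = \delta^{rs}/(7r^2)$. For distinct vertices $u$ and $v$, let $p_v(u) = 1/d_c(u)$, where $c$ is the colour of $uv$, and let $P(v) = \sum_{u \neq v} p_v(u)$. For fixed $u$, the sum $\sum_{v \neq u} p_v(u)$ is the number of colours at $u$. Hence the average of $P(v)$ is at most $r$ and, by Markov's inequality, at least $n/(2r+1)$ vertices satisfy
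\begin{equation} \label{eq:cheap}
P(v) \leq r + 1/2.
\end{equation}
By Lemma~\ref{lem:longcycle}, there is a monochromatic cycle $C$ of length at least $n/(7r^2)$ among these vertices. Applying Lemma~\ref{lem:hubs} with $B = V(C)$, we obtain a set $A \subseteq V(C)$ with $|A| \geq \gamma n$. It remains to cover the vertices outside $A$ by $2r$ monochromatic cycles.

For $u \notin A$, call a colour $c$ {\it popular at $u$} if $|N_c(u) \cap A| \geq \delta |A|$. At most $r \delta |A| = \epsilon |A|$ edges from $u$ to $A$ have colours which are not popular at $u$. Among the colours popular at $u$, let $c(u)$ be one in which $u$ has the largest degree, and set $p(u) = 1/d_{c(u)}(u)$. Then
\[(1-\epsilon) |A| \, p(u) \leq \sum_{v \in A} p_v(u).\]
Summing over $u$ and using~\eqref{eq:cheap}, we see that
\[\sum_{u \notin A} p(u) \leq \frac{r + 1/2}{1-\epsilon}.\]
We also have $p(u) \leq 1/(\delta \gamma n) \leq \epsilon$ for every $u \notin A$.

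Let $X_c = \{u \notin A : c(u) = c\}$. If $X_c$ is non-empty, then, by Lemma~\ref{lem:hubs}, $A$ has a $c$-hub and so $c$ appears at every vertex of $A$. At most $r$ of the sets $X_c$ are therefore non-empty. We split each of them greedily into groups on which $p$ has sum at most $1 - 2\epsilon$, in such a way that every group but the last has sum at least $1 - 3\epsilon$. The total number of groups is at most
\[r + \frac{r+1/2}{(1-\epsilon)(1-3\epsilon)} < r + \frac{r+1/2}{1-4\epsilon} = 2r+1,\]
and hence at most $2r$.

Consider a group $X \subseteq X_c$. If $A$ has at least $s$ $c$-hubs, then Lemma~\ref{lem:onecycle} gives a cycle of colour $c$ containing $X$. Otherwise, $X$ consists of fewer than $s$ vertices, all of which are $c$-hubs, and we obtain such a cycle by alternating between $X$ and $A$. Together with $C$, these cycles cover every vertex. \qed

\section{Concluding remarks}

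\noindent
{\bf The constant.}
We have not determined the asymptotic number of paths needed to cover a large $r$-coloured complete graph. Our results place it between $(1 + \omega - o(1))r$ and $2r+1$. We suspect that the lower bound is the truth, but have no proof of this.

The upper bound cannot be improved substantially without a new ingredient. The argument of Section~\ref{sec:upper} works equally well for covering one side of a large $r$-coloured $K_{n,n}$, and for that problem the constant $2$ is correct. To see this, split one side $A$ into equal parts $S_1, \dots, S_{r-1}$ and let the other side be $B \cup \{t_1, \dots, t_{r-1}\}$. For each $a < r$, use colour $a$ between $B$ and $S_a$ and between $t_a$ and $A \setminus S_a$, and use colour $r$ between $t_a$ and $S_a$. For large $n$, covering $B$ takes $r-1$ paths, and each $t_a$ needs a further path of its own. A better constant for complete graphs must therefore exploit the edges between the vertices being covered.

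\vspace{3mm}
\noindent
{\bf Other monochromatic subgraphs.}
In Section~\ref{sec:lower}, we used only two properties of a path: its edges lie in a single monochromatic component, and it has at most $|S|+1$ vertices outside any set $S$ which meets all of its edges. Theorems~\ref{thm:lower} and~\ref{thm:fraction} therefore hold also for covers by monochromatic cycles, by connected monochromatic regular graphs and by monochromatic connected matchings.

\vspace{3mm}
\noindent
{\bf Few colours.}
By~\cite{GG67, P14}, $r$ paths suffice when $r \leq 3$, whereas our construction needs $r$ to be large. Since the partition form of the conjecture first fails at $r = 4$~\cite{LWu26}, it is natural to ask whether every $4$-coloured complete graph can be covered by four monochromatic paths.

\end{document}
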